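\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\title[Superintegrability on graph connections]{An elementary proof of superintegrability for quantum spin systems on graph connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Reshetikhin and Stokman on the superintegrability of quantum spin systems on graph connections. It rests on Schur's lemma and Haar integration. The proof applies to every connected compact Lie group and to arbitrary local gauge groups, so that of the three conditions in the original theorem only the irreducibility of the spin space remains.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{1-1}
Fix a connected compact Lie group $G$ and a finite oriented graph $\Gamma=(V,E,s,t)$, in which the edge $e\in E$ runs from the vertex $s(e)$ to the vertex $t(e)$. Choose a subgroup $K_v\subseteq G$ for each $v\in V$. The {\it gauge group} $\mathbf{K}:=\prod_{v\in V}K_v$ acts on the group $L:=G^E$ of {\it graph connections} by
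\[
(k\cdot g)_e:=k_{s(e)}g_ek_{t(e)}^{-1}.
\]

Let $\mathcal{R}$ be the space of representative functions on $L$, i.e., of continuous functions whose two-sided translates span a finite dimensional space. Given a finite dimensional representation $\sigma:\mathbf{K}\rightarrow\textup{GL}(S)$, the space of {\it spin graph functions} is
\[
\mathcal{H}:=\{f\in\mathcal{R}\otimes S\,\,|\,\, f(k\cdot g)=\sigma(k)f(g)\quad\forall\,k\in\mathbf{K},\ g\in L\}.
\]

\subsection{}\label{1-2}
Write $\mathcal{D}$ for the algebra generated by the left invariant and the right invariant differential operators on $L$. It has the subalgebra $\mathcal{D}^{\mathbf{K}}$ of gauge invariant operators, which in turn contains the algebra $\mathcal{Z}$ of biinvariant operators. Both subalgebras act componentwise on $\mathcal{H}$. The images $I\subseteq J\subseteq\textup{End}(\mathcal{H})$ of $\mathcal{Z}\subseteq\mathcal{D}^{\mathbf{K}}$ are the algebras of {\it quantum Hamiltonians} and {\it quantum integrals} of the quantum spin system introduced by Reshetikhin and Stokman \cite{RS}.

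Following \cite[\S 2.7]{RS}, the system is called {\it superintegrable} if
\begin{enumerate}
\item[(i)] $\mathcal{H}$ is the direct sum of the joint eigenspaces of $I$,
\item[(ii)] every nonzero joint eigenspace is a finite dimensional irreducible $J$-module.
\end{enumerate}

\subsection{}\label{1-3}
We will prove the following statement.
\begin{thm}
If $\sigma$ is irreducible, then the quantum spin system on $\mathcal{H}$ is superintegrable.
\end{thm}
This contains the main theorem of \cite{RS} (Theorem 1.6/5.11 there), which assumes in addition that $G$ is simply connected and that each $K_v$ is closed and connected. For cycle graphs and linear graphs, which give the periodic and open spin Calogero-Moser chains \cite[\S\S 5.12--5.13]{RS}, one may therefore take $G=\textup{U}(n)$, with boundary gauge group $\textup{O}(n)$ in the open case.

The condition on $\sigma$ cannot be omitted. If $\sigma$ is trivial of dimension two, then the constant functions form a two-dimensional joint eigenspace on which $J$ acts by scalars.

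\subsection{}\label{1-4}
The idea of the proof is that on a spin graph function, the matrix $\sigma(k)$ acts as a translation. Hence the span of the translates of a joint eigenfunction $f\not=0$ is stable under $\sigma(\mathbf{K})$. This forces it to contain every eigenfunction $h$ with the same eigenvalues. On a finite dimensional invariant space translations are differential operators, so $h=Df$ for some $D\in\mathcal{D}$. Averaging $D$ turns it into a quantum integral without changing $Df$.

\subsection{}\label{1-5}
Superintegrability for the graph with a single loop was studied by Reshetikhin \cite{Re}. The proof for general graphs in \cite{RS} factorises each eigenspace into spaces of intertwiners attached to the vertices, and matches this with a factorisation of the action of the quantum integrals. It then verifies that each vertex gives a reductive extension of Lie algebras, in order to apply the irreducibility theorem of Harish-Chandra \cite{HC} and Lepowsky \& McCollum \cite{LM}. None of these steps is needed below.

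Other results on the irreducibility of multiplicity spaces are Johnson's theorem \cite{Jo} and the general duality theorem of Goodman \& Wallach \cite[\S 4.2]{GW} (see also \cite[Lectures 1--2]{Go}). The latter is the closest to our argument. It is proved by combining Jacobson's density theorem with averaging. It offers a second route to superintegrability, once the eigenspaces have been identified using the Peter-Weyl decomposition and the separation of irreducible representations by central characters.

We keep the averaging step of that proof. The density theorem is replaced by the observation in \S\ref{1-4} together with a standard application of Schur's lemma. The Peter-Weyl decomposition and the separation of central characters are both replaced by the single formula \eqref{mean}. This formula is a case of the classical mean value property of joint eigenfunctions, and the way we use it is borrowed from the theory of spherical functions, cf. \cite[Ch. IV]{He}.

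\subsection{}\label{1-6}
{\it Section \ref{2}} contains two standard constructions of elements of $\mathcal{D}$. They are used in {\it Section \ref{3}} to describe the joint eigenspaces, and again in {\it Section \ref{4}} to prove Theorem \ref{1-3}.

\vspace{.5cm}
\noindent
{\bf Conventions:} Functions and representations are complex, and algebras are unital. Integrals over compact groups are taken with respect to the Haar measure of mass one. We use three textbook facts on Lie groups: continuous finite dimensional representations are smooth; a connected group is generated by the image of its exponential map; and the left (resp. right) invariant vector fields generate the algebra of left (resp. right) invariant differential operators (for the last one see \cite[Ch. II, \S 4]{He}).

\section{Invariant differential operators}\label{2}
We first express the gauge action and the algebra $\mathcal{D}$ in terms of translations.

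\subsection{}\label{2-1}
The connected compact group $P:=L\times L$ acts on scalar and $S$-valued functions on $L$ by the {\it translations}
\[
(T_{(a,b)}f)(g):=f(a^{-1}gb).
\]
A space of functions will be called {\it invariant} if it is stable under all translations. A finite dimensional invariant subspace of $\mathcal{R}$ is a continuous, hence smooth, $P$-representation. In particular it consists of smooth functions.

The graph enters only through the group homomorphism
\[
\kappa:\mathbf{K}\rightarrow P,\qquad \kappa(k):=\bigl((k_{s(e)})_{e\in E},(k_{t(e)})_{e\in E}\bigr).
\]
Abbreviating $T_k:=T_{\kappa(k)}$, we have $(T_kf)(g)=f(k^{-1}\cdot g)$. So $f\in\mathcal{R}\otimes S$ lies in $\mathcal{H}$ if and only if
\begin{equation}\label{equiv}
\sigma(k)f=T_k^{-1}f\qquad\forall\,k\in\mathbf{K}.
\end{equation}
Here $\sigma(k)$ acts on the values of $f$, so it commutes with all translations and with $\mathcal{D}$.

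\subsection{}\label{2-2}
The algebra $\mathcal{D}$ is generated by the vector fields
\[
\partial_X:=\frac{d}{d\tau}\bigg|_{\tau=0}T_{\exp(\tau X)}\qquad (X\in\textup{Lie}(P)).
\]
Its subalgebra $\mathcal{D}^{\mathbf{K}}$ consists of the elements commuting with all $T_k$ ($k\in\mathbf{K}$), and $\mathcal{Z}$ of the elements commuting with all $T_x$ ($x\in P$). In particular, $\mathcal{Z}$ is central in $\mathcal{D}$.
\begin{lem}
Let $W\subseteq\mathcal{R}$ be a finite dimensional invariant subspace. Then $W$ is $\mathcal{D}$-stable, and every linear combination of translations agrees on $W$ with an element of $\mathcal{D}$.
\end{lem}
\begin{proof}
Differentiating the $P$-action on $W$ shows that $\partial_X$ preserves $W$ and that $T_{\exp X}|_W=\exp(\partial_X|_W)$. The exponential of a matrix is a polynomial in that matrix, so $T_{\exp X}$ agrees on $W$ with an element of $\mathcal{D}$. The elements $\exp X$ generate $P$, so the lemma follows by taking products and linear combinations.
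\end{proof}

\subsection{}\label{2-3}
Let $D\in\mathcal{D}$. For some $m$ it lies in the span of the products of at most $m$ vector fields $\partial_X$, which is finite dimensional. Since $T_x\partial_XT_x^{-1}=\partial_{\textup{Ad}(x)X}$, the map $x\mapsto T_xDT_x^{-1}$ sends $P$ continuously into this span. For a closed subgroup $C\subseteq P$ we may thus form the {\it average}
\[
D^C:=\int_CT_xDT_x^{-1}\,dx\in\mathcal{D}.
\]
It commutes with $T_x$ for all $x\in C$, by the invariance of the Haar measure.

\section{Joint eigenspaces}\label{3}
We now decompose $\mathcal{R}$ and $\mathcal{H}$ under the action of $\mathcal{Z}$. For a character $\chi:\mathcal{Z}\rightarrow\mathbb{C}$ consider the invariant subspace
\[
\mathcal{R}_\chi:=\{\phi\in\mathcal{R}\,\,|\,\,Z\phi=\chi(Z)\phi\quad\forall\,Z\in\mathcal{Z}\}.
\]

\subsection{}\label{3-1}
The following fact is classical. We derive it directly from Section \ref{2}.
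\begin{prop}
We have $\mathcal{R}=\bigoplus_\chi\mathcal{R}_\chi$, and each nonzero $\mathcal{R}_\chi$ is a finite dimensional irreducible $P$-representation.
\end{prop}
\begin{proof}
Translations preserve the inner product of square integrable functions on $L$, so $\mathcal{R}$ is a sum of finite dimensional irreducible $P$-representations. On each of them $\mathcal{Z}$ acts by scalars, by Lemma \ref{2-2} and Schur's lemma. This gives the decomposition.

Let $W\not=0$ be a finite dimensional invariant subspace of $\mathcal{R}_\chi$. For $b\in L$ choose $D\in\mathcal{D}$ agreeing with $T_{(1,b)}$ on $W$. Its average $D^P$ agrees on $W$ with $\int_LT_{(1,aba^{-1})}\,da$. On the other hand $D^P\in\mathcal{Z}$, so it acts on $W$ by a scalar, which we call $\theta(b)$. Evaluating at $1\in L$ gives
\begin{equation}\label{mean}
\theta(b)\phi(1)=\int_L\phi(aba^{-1})\,da\qquad(\phi\in W,\ b\in L).
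\end{equation}
Any nonzero invariant subspace $W^\prime\subseteq W$ contains a function $\phi$ with $\phi(1)=1$. Then \eqref{mean} shows that $\theta(1)=1$ and that $\theta=\int_LT_{(a,a)}^{-1}\phi\,da\in W^\prime$. So all nonzero invariant subspaces of $W$ contain the same nonzero function $\theta$. The orthogonal complement of $W^\prime$ in $W$ must therefore vanish, and $W$ is irreducible.

Finally, adding to $W$ the span of the translates of any $\psi\in\mathcal{R}_\chi$ gives another finite dimensional invariant subspace of $\mathcal{R}_\chi$. It is irreducible as well, so $\psi\in W$. Hence $\mathcal{R}_\chi=W$.
\end{proof}

\subsection{}\label{3-2}
The operators $\sigma(k)$ and $T_k^{-1}$ in \eqref{equiv} preserve each $\mathcal{R}_\chi\otimes S$. Consequently
\[
\mathcal{H}=\bigoplus_\chi\mathcal{H}_\chi,\qquad\mathcal{H}_\chi:=\mathcal{H}\cap(\mathcal{R}_\chi\otimes S).
\]
Since $I$ is the image of $\mathcal{Z}$, the nonzero $\mathcal{H}_\chi$ are exactly the nonzero joint eigenspaces of $I$. They are finite dimensional by Proposition \ref{3-1}, and they are $J$-stable because $\mathcal{Z}$ is central in $\mathcal{D}$.

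\section{Superintegrability}\label{4}
From now on $\sigma$ is irreducible.

\subsection{}\label{4-1}
The irreducibility of $\sigma$ is used only in the next lemma.
\begin{lem}
The translates of a nonzero function $f\in\mathcal{H}_\chi$ span $\mathcal{R}_\chi\otimes S$.
\end{lem}
\begin{proof}
Let $N\subseteq\mathcal{R}_\chi\otimes S$ be their span. It is stable under $\sigma(\mathbf{K})$, since by \eqref{equiv}
\[
\sigma(k)T_xf=T_x\sigma(k)f=T_xT_k^{-1}f\in N.
\]
Choose an irreducible $P$-subrepresentation $N_0\subseteq N$ and a basis $\{u_i\}_i$ of $S$. The coordinate maps $p_i:N_0\rightarrow\mathcal{R}_\chi$ are intertwiners between irreducible $P$-representations, and they are not all zero. By Schur's lemma $p_i=c_ip$ for a single isomorphism $p$ and scalars $c_i$. Thus $N_0=\mathcal{R}_\chi\otimes u$ with $u:=\sum_ic_iu_i\not=0$. It follows that $N$ contains $\mathcal{R}_\chi\otimes\sigma(k)u$ for all $k\in\mathbf{K}$, and the vectors $\sigma(k)u$ span $S$.
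\end{proof}

\subsection{}\label{4-2}
It remains to average over the gauge group.
\begin{proof}[Proof of Theorem \ref{1-3}]
By \S\ref{3-2} it suffices to find, for $f,h\in\mathcal{H}_\chi$ with $f\not=0$, a quantum integral mapping $f$ to $h$. By Lemma \ref{4-1}, $h$ is a linear combination of translates of $f$. Lemma \ref{2-2} with $W=\mathcal{R}_\chi$ then provides $D\in\mathcal{D}$ with $Df=h$. Applying \eqref{equiv} first to $f$ and then to $h$, we get
\[
T_kDT_k^{-1}f=T_kD\sigma(k)f=T_k\sigma(k)h=h\qquad\forall\,k\in\mathbf{K}.
\]
By continuity, $T_xDT_x^{-1}f=h$ for all $x$ in the closure $C$ of the subgroup $\kappa(\mathbf{K})\subseteq P$. Integrating over $C$ gives $D^Cf=h$, and $D^C\in\mathcal{D}^{\mathbf{K}}$ by \S\ref{2-3}.
\end{proof}

\end{document}
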